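# Three breadth-first searches decide maximum diameter in (Pₜ+P₁)-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oostveen, Paulusma and van Leeuwen proved, for several small linear forests H, that one can decide in linear time whether a connected H-free graph has the largest diameter possible in its class. Their proof is a long case analysis, carried out separately for the different forests. We replace it with one algorithm, consisting of three breadth-first searches, and a one-page proof. The proof works for every linear forest with an isolated vertex, and so also establishes one of their conjectures. A short additional argument recovers their theorem on computing the diameter exactly.

## 1. Introduction

Graphs are finite, simple and undirected. The input graph G is connected, has n vertices and m edges, and is given by adjacency lists. We write N(v) and N[v] for the open and closed neighbourhoods of v, d(u,v) for distance in G, and ecc(u) for the largest distance from u to a vertex.

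The path on t vertices is Pₜ, and + denotes disjoint union. A *linear forest* is a disjoint union of paths. A graph is *H-free* if it has no induced copy of H. For a linear forest H ≠ P₁, let d_max(H) be the largest diameter of a connected H-free graph. We ignore H = P₁, for which there are no nonempty inputs.

### Previous results

The main results of Oostveen, Paulusma and van Leeuwen [1] are the following algorithms.

**Theorem A** ([1, Theorem 4]). *Let H be 2P₂+P₁, or an induced subgraph of P₂+3P₁, P₃+2P₁ or P₄+P₁. One can decide in O(n+m) time whether a connected H-free graph has diameter d_max(H).*

**Theorem B** ([1, Theorem 3]). *Let H be an induced subgraph of P₂+2P₁, P₃+P₁ or P₄. The diameter of a connected H-free graph can be computed in O(n+m) time.*

To my knowledge, the proofs in [1] are the only previous ones. They treat six forests separately, and use linear-time twin partitioning and Olariu's structure theorem for paw-free graphs. The case P₄+P₁ alone distinguishes eleven types of diametral path, some with further subcases. Conjecture 3 of [1] asserts that Theorem A extends to H = rPₜ+sP₁ for all r, s, t ≥ 1.

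### What is new

Consider a breadth-first search (BFS) from a vertex u. Its *last layer* L is the set of vertices at distance ecc(u) from u. The *parents* of a vertex v ∈ L are its neighbours outside L, all of which are at distance ecc(u)−1 from u. Define

> f(u) = a vertex of L with the fewest parents,

breaking ties arbitrarily. One BFS computes both ecc(u) and f(u) in O(n+m) time.

**Theorem 1.** *Let t ≥ 3, and let G be a connected (Pₜ+P₁)-free graph of diameter t. Then ecc(f(f(u))) = t for every vertex u.*

**Corollary 2.** *Let H be any linear forest with an isolated vertex. One can decide in O(n+m) time whether a connected H-free graph has diameter d_max(H). The implied constant does not depend on H.*

Corollary 2 yields Theorem A and proves Conjecture 3 of [1]. In particular, it settles the cases 5P₁, 2P₂+2P₁, P₄+2P₁ and P₅+P₁, which are listed as open there.

Section 2 proves Theorem 1, Section 3 deduces Corollary 2 and Theorem A, and Section 4 proves Theorem B. These sections use no outside results. An independent appendix gives the reductions behind the hardness theorems of [1].

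### Credit for ideas

Repeated BFS is a classical way to estimate the diameter. The rule of choosing a last-layer vertex with the fewest parents was studied for other graph classes by Corneil, Dragan and Köhler [2]. Property (D3) below is a strong form of the dominating-pair property of Corneil, Olariu and Stewart [3]. Section 4 keeps two ideas from [1]: starting at a vertex of minimum degree, and bounding the number of non-neighbours a vertex has in an independent set.

## 2. Proof of Theorem 1

Fix vertices x and y with d(x,y) = t. We identify paths with their vertex sets. A vertex set is *connected* if it induces a connected subgraph, and *dominating* if it meets N[v] for every vertex v. We use three observations.

**(D1)** *Every induced path with at least t vertices is dominating.*

Otherwise G contains an induced Pₜ+P₁.

**(D2)** *Every connected set containing two vertices at distance at least t−1 is dominating.*

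A shortest path between these two vertices inside the set is induced and has at least t vertices, so (D1) applies.

**(D3)** *Every connected set S that meets both N[x] and N[y] is dominating.*

By (D2), both S∪{x} and S∪{y} are dominating. If N[v] missed S, it would therefore contain both x and y. This is impossible because t ≥ 3.

Now let u be any vertex, let e = ecc(u), and let L be the last layer of the BFS from u. For v ∈ L, write π(v) for its set of parents. The triangle inequality gives t ≤ 2e, so e ≥ 2.

**Lemma 3.** *For every v ∈ L there is z ∈ {x,y} such that z ∈ L and π(z) ⊆ π(v).*

*Proof.* Suppose not. For each z ∈ {x,y}, choose z′ ∈ N[z] as follows.

- If z ∈ L, take z′ ∈ π(z)∖π(v).
- If z ∉ L, then d(u,z) ≤ e−1. Since e ≥ 2, we can take z′ with d(u,z′) ≤ e−2.

In both cases z′ ∉ N[v]. The other vertices of a shortest u–z′ path are within distance e−2 of u, so the whole path misses N[v]. The union of the two paths is connected, meets N[x] and N[y], and misses N[v]. This contradicts (D3). ∎

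The next lemma says that an unsuccessful search starts outside N(x)∪N(y) and ends inside it.

**Lemma 4.** *If ecc(f(u)) < t, then u ∉ N(x)∪N(y) and f(u) ∈ N(x)∪N(y).*

*Proof.* Put w = f(u). By Lemma 3 and the minimality of |π(w)|, we may assume, after exchanging x and y if necessary, that

  x ∈ L and π(x) = π(w).

Fix p ∈ π(x). Since ecc(w) < t, we have w ∉ {x,y} and d(w,y) ≤ t−1. Let Q be a shortest w–y path, and let w′ be its second vertex. All vertices of Q−w are within distance t−2 of y, so

  Q−w misses N[x].

In particular w′ ∉ π(x) = π(w). Hence w′ ∈ L.

*The vertex u is adjacent to neither x nor y.* We have d(u,x) = e ≥ 2. Suppose that u is adjacent to y. Then e ≥ t−1. The set (Q−w)∪{u} is connected, contains the vertices u and w′ at distance e, and misses N[x]. This contradicts (D2).

*The vertex w is adjacent to x.* Suppose not. Then all of Q misses N[x], so (D2) gives d(w,y) ≤ t−2, and thus d(w′,y) ≤ t−3. Since d(p,y) ≥ t−1, the vertex p is not adjacent to w′. So π(x) ⊈ π(w′), and Lemma 3 gives y ∈ L and π(y) ⊆ π(w′).

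Fix q ∈ π(y). The walk x, p, w, w′, q, y shows that t ≤ 5. As q is not adjacent to x, we have q ∉ π(x) = π(w). Therefore a shortest u–q path, followed by w′ and then w, is an induced path with e+2 vertices. It misses N[x], because q, w′, w ∉ N[x] and its other vertices are within distance e−2 of u. By (D1),

  e+2 < t ≤ min{2e, 5}.

This requires both e > 2 and e < 3, a contradiction. ∎

*Proof of Theorem 1.* Let u₁ = f(u) and u₂ = f(u₁), and suppose that ecc(u₂) < t. Then also ecc(u₁) = d(u₁,u₂) < t. Lemma 4 applied to u gives u₁ ∈ N(x)∪N(y). Applied to u₁, it gives u₁ ∉ N(x)∪N(y). This is a contradiction. ∎

## 3. Proofs of Corollary 2 and Theorem A

Let H be a linear forest with h vertices and k components. The shortest path that contains H as an induced subgraph has h+k−1 vertices, since consecutive components must be separated by a vertex. Shortest paths in a graph are induced, so a connected H-free graph has diameter at most h+k−3. The path with h+k−2 vertices is H-free and attains this bound. Thus, as observed in [1],

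  d_max(H) = h+k−3.

Note also that min{diam(G), 2} can be read off from n and m. It is 0 if n = 1, it is 1 if n > 1 and G is complete, and it is 2 otherwise.

*Proof of Corollary 2.* Write H = F+P₁ and t = d_max(H). By the preceding remark we may assume that t ≥ 3. The forest F has h−1 vertices and k−1 components, so it is an induced subgraph of the path with h+k−3 = t vertices. Hence every H-free graph is (Pₜ+P₁)-free.

Choose any vertex u, and compute ecc(f(f(u))) with three breadth-first searches. If diam(G) = t, this number is t by Theorem 1. Otherwise it is at most diam(G) < t. ∎

*Proof of Theorem A.* Each listed forest either has an isolated vertex or is one of P₂, P₃, P₄. In the first case apply Corollary 2. In the second, d_max(H) ≤ 2, so n and m determine the diameter. ∎

## 4. Proof of Theorem B

If G is P₄-free, its diameter is at most 2 and is determined by n and m. If G is (P₃+P₁)-free, its diameter is at most 3, and Corollary 2 detects the value 3. If G is (P₂+2P₁)-free, its diameter is at most 4, and Corollary 2 detects the value 4. The following lemma therefore completes the proof.

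**Lemma 5.** *One can decide in O(n+m) time whether a connected (P₂+2P₁)-free graph has diameter at least 3.*

*Proof.* Call two vertices *far* if their distance is at least 3, that is, if their closed neighbourhoods are disjoint. Let u have minimum degree, and let M = V(G)∖N[u]. By counting neighbours inside M, in linear time we either verify that M is a clique or find two nonadjacent vertices in it.

*Case 1: M is a clique, possibly empty.* Suppose that x and y are far. They are not both in N[u], so say y ∈ M. Then M ⊆ N[y], and hence N[x] ⊆ N[u]. As u has minimum degree, N[x] = N[u], so u and y are far. Thus one BFS from u decides the question.

*Case 2: M contains two nonadjacent vertices.* Greedily extend these two vertices and u to a maximal independent set J. Each v ∉ J has a neighbour in J. Since G is (P₂+2P₁)-free, v therefore has at most one non-neighbour in J. If it has one, call that vertex the *label* of v. All labels can be computed in linear time, because deg(v) ≥ |J|−1 for every v ∉ J.

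We now examine all pairs of vertices.

- Two vertices outside J have a common neighbour in J, because |J| ≥ 3. They are not far.
- Fix any b ∉ J. A far pair inside J must contain a non-neighbour of b. So one BFS from the label of b, if it has one, finds every such pair.
- Vertices v ∉ J and j ∈ J are far exactly when v and all its neighbours outside J have label j. One scan of the adjacency lists tests this for all v. ∎

## Appendix. The hardness reductions

For completeness, we give the reductions behind Theorems 1 and 5 of [1]. They are variants of the constructions in [1, 4, 5, 6] and are not used above. The only addition is the observation that the construction for odd paths also works for 2Pₖ.

An instance of *Orthogonal Vectors* consists of two families A and B, each with N ≥ 2 subsets of an ℓ-element set K. The question is whether some a ∈ A and b ∈ B are disjoint.

**Proposition 6.** *For fixed H, Orthogonal Vectors reduces in time N·poly(ℓ, log N) to each of the following problems on connected H-free graphs:*

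1. *deciding whether the diameter is d_max(H), if H = 2Pₖ or H = P₂ₖ₊₁ with k ≥ 2;*
2. *computing the diameter, if H contains an induced 2P₂ or is not a linear forest.*

*Proof.* Add one new element to all members of A and another to all members of B, so that members of the same family intersect. Create a vertex for each element and each member, and make the element set K a clique. For each element i and each family, join i to the members containing it by a tree rooted at i. The leaves of this tree are those members, all at depth h, and its other non-root vertices are new.

Every vertex is within distance h of K, with equality only for members. Intersecting members are at distance at most 2h. A path from A to B passes through K, and has length 2h only if its ends share an element. Thus the diameter is 2h+1 if a disjoint pair exists, and at most 2h otherwise.

For part 1, take h = 1 and attach to each member a pendant path with k−2 new vertices. Every Pₖ meets the clique K, so the graph is 2Pₖ-free and hence P₂ₖ₊₁-free. Its diameter is 2k−1 = d_max(H) exactly when a disjoint pair exists.

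For part 2, H contains an induced 2P₂, cycle or claw. We exclude each in turn.

- With h = 1, the vertex set splits into a clique and an independent set. So there is no induced 2P₂ and no induced cycle of length at least 4.
- With h = 1, replace the clique edges by a new vertex adjacent to all of K. The result is bipartite, and has diameter 4 exactly when a disjoint pair exists.
- With h = ⌈log₂ N⌉, use trees in which each vertex has at most two children. The graph has O(Nℓ) vertices and maximum degree O(ℓ). Attach a pendant edge to every vertex and take the line graph, which is claw-free and has O(Nℓ³) edges. The distance between distinct edges in a line graph is one more than the least distance between their ends, so the diameter increases by exactly 1. ∎

Williams [7] showed that the Strong Exponential Time Hypothesis (SETH) excludes time N^(2−ε)·poly(ℓ) for Orthogonal Vectors, for every ε > 0. Together with Proposition 6, this gives the conditional lower bounds of [1]. A recent preprint [8] reports that the Exponential Time Hypothesis, and hence SETH, has been refuted. We have therefore stated Proposition 6 as an unconditional reduction. None of our results depends on either hypothesis.

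The case H = 2Pₖ shows that the isolated vertex in Corollary 2 cannot be dropped, even for disconnected H ≠ 2P₂, unless Orthogonal Vectors can be solved in time N·poly(ℓ, log N). Conjecture 2 of [1] proposes exactly that extension, and so would imply such an algorithm.
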